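\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\setlist[enumerate]{leftmargin = 2.5em}
\numberwithin{equation}{section}

\title[Stable abelian Yang--Mills--Higgs fields on $S^2$ and $T^2$]{A short proof that stable abelian Yang--Mills--Higgs fields on $S^2$ and $T^2$ are vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~R.~Cheng proved that, under natural assumptions, stable solutions to the abelian Yang--Mills--Higgs equations on the round $2$-sphere or a flat $2$-torus satisfy one of the two systems of vortex equations. We give a short proof of the full theorem. It rests on one observation: at any solution, contracting the error terms of one vortex system with a Killing field gives an exact solution to the linearization of the other. The second variation can then be read off from the Bogomol'nyi identity. No Weitzenb\"ock formula, Jacobi operator or index theorem is needed.
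\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, connected, oriented Riemannian surface $(\Sigma, g)$ with area form $\omega$, and a Hermitian line bundle $L \to \Sigma$ of degree $n$. We write $\langle \cdot, \cdot \rangle$ for the \emph{real part} of the Hermitian metric. Fix $\ep > 0$. To a section $u$ and a metric connection $\nabla_A$ with curvature $F_A$ we attach the real functions
\[
f = \ast\, iF_A, \qquad h = \frac{1 - |u|^2}{2\ep^2},
\]
so that $\int_\Sigma f = 2\pi n$. The self-dual abelian Yang--Mills--Higgs action is
\[
E_\ep(u, \nabla_A) = \int_\Sigma |\nabla_A u|^2 + \ep^2 f^2 + \ep^2 h^2,
\]
and its critical points are the solutions to
\begin{equation}\label{eq:YMH}
\nabla_A^\ast \nabla_A u = hu, \qquad \ep^2 d^\ast (iF_A) = \langle iu, \nabla_A u \rangle.
\end{equation}

Bogomol'nyi~\cite{Bo} found that the action is a sum of squares up to a constant. In terms of
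\[
\sigma_\pm = \nabla_A u \mp i \ast \nabla_A u, \qquad p_\pm = h \mp f,
\]
his identity reads, for either choice of sign,
\begin{equation}\label{eq:Bogol}
E_\ep(u, \nabla_A) = \int_\Sigma \Big( \frac12 |\sigma_\pm|^2 + \ep^2 p_\pm^2 \Big) \pm 2\pi n.
\end{equation}
The squares vanish exactly on solutions to one of the two systems of \emph{vortex equations}:
\begin{align}
\sigma_+ &= 0, \qquad p_+ = 0; \label{eq:vortex}\\
\sigma_- &= 0, \qquad p_- = 0. \label{eq:anti-vortex}
\end{align}
Such solutions were classified by Bradlow~\cite{Br} and Garc\'ia-Prada~\cite{GP}. They minimize $E_\ep$, so they are stable in the sense of Definition~\ref{defi:stable} below. The purpose of this paper is to give a simple proof of the following converse. Throughout, $S^2$ is the unit sphere.

\begin{thm}[Cheng~\cite{Ch}]\label{thm:main}
Suppose that $\Sigma$ is the round $S^2$ or a flat $T^2$, and that $(u, \nabla_A)$ is a stable weak solution to~\eqref{eq:YMH} on a Hermitian line bundle of degree $n$. Assume one of the following:
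\begin{enumerate}
\item[(H)] $u \not\equiv 0$;
\item[(H')] $\Sigma = S^2$ and $|n| \leq \ep^{-2}$.
\end{enumerate}
Then $(u, \nabla_A)$ solves~\eqref{eq:vortex} or~\eqref{eq:anti-vortex}.
\end{thm}

\begin{rmk}\label{rmk:main}
As explained in~\cite[Remark 1.2]{Ch}, stability cannot be dropped, in view of the min-max solutions of Pigati--Stern~\cite{PS}, and the bound in (H') is sharp. We recover the latter fact in Remark~\ref{rmk:sharp}.
\end{rmk}

We know of two earlier proofs. Cheng's follows Bourguignon--Lawson~\cite{BL}: he builds test variations from Killing fields and traces the second variation over them. Most of the work goes into applying the Jacobi operator to these variations. This takes two Weitzenb\"ock formulas, four formulas for commuting derivatives with contractions, and the second-order equations for $f$, $h$ and $\nabla_A u$. For $u \equiv 0$ he uses a spectral theorem of Kuwabara~\cite{Ku}.

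The second proof is due to Nagy--Oliveira~\cite[Section 4]{NO}, and it shows that the conclusion under (H) holds on every closed surface. They take their test variations from the solution space of the linearized vortex equations. These variations are not explicit, and their existence comes from computing the index of an elliptic system.

In higher dimensions, related classifications were recently obtained by Badran~\cite{Ba} on $\RR^3$ and $\RR^4$ and by Jin~\cite{Ji} on $S^3$. They use different variations, built from the absolute value of the curvature, together with Bochner identities.

\vskip 2mm
\noindent\textbf{Method.} Given a solution to~\eqref{eq:YMH} and a Killing field $X$, consider the variation
\[
(v, a) = \big( \sigma_-(X),\ p_-\, \iota_X \omega \big)
\]
of the section and the connection. We show in Lemma~\ref{lemm:Killing} that it leaves $\sigma_+$ and $p_+$ unchanged to first order. At a solution to~\eqref{eq:vortex} this is classical, because $(v,a)$ is then twice the infinitesimal translation along $X$. The point is that it holds at \emph{every} solution to~\eqref{eq:YMH}, by two applications of Cartan's formula. Hence, by~\eqref{eq:Bogol}, the second variation involves no derivatives of $(v, a)$. Its sum over a standard family of Killing fields is $-2\int_\Sigma p_+ |\sigma_-|^2$, and the maximum principle finishes the proof.

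Several ingredients are borrowed. Up to a change of orientation, the variations are Cheng's, and so is the value of the sum~\cite[Corollary 4.3]{Ch}. Testing stability on solutions to the linearized vortex equations is the strategy of~\cite{NO}. The maximum principle for $p_\pm$ goes back to Jaffe--Taubes~\cite[Lemma III.8.4]{JT}. Our contribution is Lemma~\ref{lemm:Killing}, which removes both the Jacobi operator computation of~\cite{Ch} and the index theory of~\cite{NO}. Since it needs Killing fields, it does not recover the higher genus results of~\cite{NO}.

We quote no result from these papers in the proof. Beyond calculus on surfaces, we use only Sobolev embedding, basic linear elliptic theory and Hopf's maximum principle, for which see~\cite{GT}.

\vskip 2mm
\noindent\textbf{Notation.} We fix a smooth metric connection $\nabla_0$ with curvature $F_0$ and write $\nabla_A = \nabla_0 - iA$, with $A$ a real $1$-form. Thus $iF_A = iF_0 + dA$. The induced exterior derivative is $d_A$, with adjoint $d_A^\ast = -\ast d_A \ast$, and $\Delta = d^\ast d + dd^\ast$ is the non-negative Laplacian. Integrals are taken with respect to $\omega$.

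Let $J$ be rotation by $\pi/2$ in $T\Sigma$. Then $\omega(X, Y) = g(JX, Y)$, and $(\ast\eta)(Y) = -\eta(JY)$ for $1$-forms $\eta$. For an $L$-valued $1$-form $\eta$ we set
\[
\eta^\pm = \eta \mp i \ast \eta, \quad \text{that is,} \quad \eta^\pm(Y) = \eta(Y) \pm i\eta(JY).
\]
In particular $\sigma_\pm = (\nabla_A u)^\pm$. As $i\ast$ is an isometric involution, the maps $\eta \mapsto \frac12 \eta^\pm$ are complementary orthogonal projections, and
\begin{equation}\label{eq:type}
\eta^\pm(JY) = \mp i\eta^\pm(Y), \qquad \langle \eta^+, \zeta^- \rangle = 0, \qquad \langle \eta^\pm, \zeta^\pm \rangle = 2\langle \eta^\pm, \zeta \rangle.
\end{equation}

\vskip 2mm
\noindent\textbf{Organization.} Section~\ref{sec:review} derives the standard facts we need, on an arbitrary closed surface. Section~\ref{sec:stable} contains the key lemma and the proof of Theorem~\ref{thm:main}.

\section{Review of the Bogomol'nyi identity and some consequences}\label{sec:review}

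Let $\cH$ be the space of pairs consisting of a section of $L$ and a real $1$-form, both of class $W^{1,2}$. Since $W^{1,2} \subset L^4$, the action is a continuous polynomial of degree four in $(u, A) \in \cH$.

\begin{defi}\label{defi:stable}
A pair $(u, A) \in \cH$ with $u \in L^\infty$ is a \emph{weak solution} to~\eqref{eq:YMH} if the first variation of $E_\ep$ at $(u, A)$ vanishes on smooth pairs. It is \emph{stable} if, in addition,
\[
\delta^2 E_\ep(v, a) := \frac{d^2}{dt^2}\Big|_{t = 0} E_\ep(u + tv, \nabla_{A + ta}) \geq 0
\]
for all smooth $(v, a)$. By density, both conditions then hold for all $(v, a) \in \cH$.
\end{defi}

We first recall why~\eqref{eq:Bogol} holds. On $1$-forms we have $d_A^\ast \ast = \ast d_A$, and $d_A \nabla_A u = F_A u$. So every smooth pair satisfies
\begin{equation}\label{eq:div-sigma}
d_A^\ast \sigma_\pm = \nabla_A^\ast \nabla_A u \mp fu.
\end{equation}
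Pairing with $u$ and using~\eqref{eq:type} gives $\frac12\int_\Sigma |\sigma_\pm|^2 = \int_\Sigma |\nabla_A u|^2 \mp f|u|^2$. Adding the integral of $\ep^2 p_\pm^2 = \ep^2 f^2 + \ep^2 h^2 \mp f(1 - |u|^2)$ yields~\eqref{eq:Bogol}, which extends to $\cH$ by continuity.

\begin{lemm}\label{lemm:second}
For $(u, A), (v, a) \in \cH$ we have
\begin{equation}\label{eq:second}
\frac12 \delta^2 E_\ep(v, a) = \int_\Sigma \frac12 \big|(\nabla_A v - iau)^+\big|^2 + \ep^2 \big( {\ast da} + \ep^{-2}\langle u, v \rangle \big)^2 - 2\langle \sigma_+, iav \rangle - p_+ |v|^2.
\end{equation}
\end{lemm}
\begin{proof}
Along the path $(u + tv, A + ta)$, the quantities $\sigma_+$ and $p_+$ become
\[
\sigma_+ + t(\nabla_A v - iau)^+ - t^2 (iav)^+ \quad \text{and} \quad p_+ - t\big( {\ast da} + \ep^{-2}\langle u, v \rangle \big) - \frac{t^2 |v|^2}{2\ep^2}.
\]
Insert these into~\eqref{eq:Bogol}, take the coefficient of $t^2$, and use~\eqref{eq:type}.
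\end{proof}

The next result, essentially due to Taubes~\cite{Ta}, lets us work with smooth solutions.

\begin{prop}\label{prop:regularity}
Every stable weak solution is gauge equivalent to a smooth stable solution.
\end{prop}
\begin{proof}
Solve $\Delta\theta = -d^\ast A$ for $\theta \in W^{2,2}(\Sigma; \RR)$. The gauge transformation $(u, A) \mapsto (e^{i\theta}u, A + d\theta)$ is an affine homeomorphism of $\cH$ that preserves $E_\ep$ and $|u|$, so it preserves stable weak solutions. We may therefore assume that $d^\ast A = 0$. Then~\eqref{eq:YMH} becomes
\[
\nabla_0^\ast \nabla_0 u = hu - 2i(\nabla_0 u)(A^\sharp) - |A|^2 u, \qquad \Delta A = \ep^{-2}\langle iu, \nabla_A u \rangle - d^\ast(iF_0).
\]
The right-hand sides lie in $L^{3/2}$ and $L^2$, respectively, so $u \in W^{2, 3/2} \subset W^{1,6}$ and $A \in W^{2,2} \subset L^\infty$. Both right-hand sides then lie in $L^6$, so $u, A \in W^{2,6} \subset C^{1, 2/3}$. Schauder theory now gives smoothness.
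\end{proof}

Finally, we rewrite~\eqref{eq:YMH} as a first-order system for $(\sigma_\pm, p_\pm)$. Compare~\cite[Propositions 3.5 and 3.6]{Ch} and~\cite[Chapter III]{JT}.

\begin{prop}\label{prop:first-order}
Let $(u, \nabla_A)$ be a smooth solution to~\eqref{eq:YMH}.
\begin{enumerate}
\item[(a)] We have $d_A^\ast \sigma_\pm = p_\pm u$ and $\ep^2 dp_\pm = -\langle u, \sigma_\pm \rangle$.
\item[(b)] If $u \not\equiv 0$, then either~\eqref{eq:vortex} holds or $p_+ > 0$ everywhere.
\end{enumerate}
\end{prop}
\begin{proof}
The first identity in (a) follows from~\eqref{eq:div-sigma} and the first equation in~\eqref{eq:YMH}. Since $d^\ast(iF_A) = -\ast df$, applying $\ast$ to the second equation in~\eqref{eq:YMH} gives $\ep^2 df = -\langle u, i\ast\nabla_A u \rangle$. Together with $\ep^2 dh = -\langle u, \nabla_A u \rangle$, this is the second identity.

For (b), we use (a) and~\eqref{eq:type} to get
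\[
\ep^2 \Delta p_+ = \langle \nabla_A u, \sigma_+ \rangle - \langle u, d_A^\ast \sigma_+ \rangle = \frac12|\sigma_+|^2 - |u|^2 p_+.
\]
Thus $(\ep^2\Delta + |u|^2)p_+ \geq 0$. By Hopf's maximum principle~\cite[Theorem 3.5]{GT}, a function with this property is constant if it attains a non-positive minimum. So either $p_+ > 0$ everywhere, or $p_+$ is a non-positive constant. In the latter case $\frac12|\sigma_+|^2 = |u|^2 p_+ \leq 0$. This forces $\sigma_+ = 0$ and, since $u \not\equiv 0$, also $p_+ = 0$.
\end{proof}

\section{Stable solutions on the sphere and the torus}\label{sec:stable}

In this section $(u, \nabla_A)$ is a smooth solution to~\eqref{eq:YMH}. For a vector field $X$, put
\[
v_X = \sigma_-(X), \qquad a_X = p_-\, \iota_X \omega = p_- (JX)^\flat.
\]
The following lemma says that both squares in~\eqref{eq:second} vanish on $(v_X, a_X)$ when $X$ is Killing.

\begin{lemm}\label{lemm:Killing}
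If $X$ is a Killing field, then
\[
(\nabla_A v_X - i a_X u)^+ = 0 \quad \text{and} \quad {\ast da_X} + \ep^{-2}\langle u, v_X \rangle = 0.
\]
\end{lemm}
\begin{proof}
The flow of $X$ preserves $J$ and $\omega$, and this is all we use about $X$.

Since $\ast\sigma_- = -i\sigma_-$, the equation $d_A^\ast \sigma_- = p_- u$ of Proposition~\ref{prop:first-order}(a) can be written as $d_A\sigma_- = -ip_- u\, \omega$. Evaluate it on $X$ and an arbitrary vector field $Y$, using
\[
d_A\sigma_-(X, Y) = (\nabla_A)_X\big(\sigma_-(Y)\big) - (\nabla_A)_Y\big(\sigma_-(X)\big) - \sigma_-([X, Y]).
\]
The result is
\[
(\nabla_A v_X - ia_X u)(Y) = (\nabla_A)_X\big(\sigma_-(Y)\big) - \sigma_-([X, Y]).
\]
Replacing $Y$ by $JY$ multiplies the right-hand side by $i$, because $\sigma_- \circ J = i\sigma_-$ and $[X, JY] = J[X, Y]$. This is the first assertion.

For the second, Cartan's formula gives $da_X = \mathcal{L}_X(p_-\omega) = dp_-(X)\,\omega$. By Proposition~\ref{prop:first-order}(a), $dp_-(X) = -\ep^{-2}\langle u, v_X \rangle$.
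\end{proof}

On a flat $T^2$, let $X_1, X_2$ be a parallel orthonormal frame. On $S^2 \subset \RR^3$, let $X_k(x) = e_k \times x$ for $k = 1, 2, 3$. In both cases the $X_k$ are Killing fields and $\sum_k g(X_k, Y)^2 = |Y|^2$ for every tangent vector $Y$; on $S^2$ this sum is $|x \times Y|^2$. Equivalently, $\sum_k X_k \otimes X_k = g^{-1}$, so for $L$-valued $1$-forms we have
\begin{equation}\label{eq:frame}
\sum_k \langle \eta(X_k), \zeta(X_k) \rangle = \langle \eta, \zeta \rangle.
\end{equation}

\begin{coro}\label{coro:trace}
On the round $S^2$ or a flat $T^2$,
\[
\sum_k \delta^2 E_\ep(v_{X_k}, a_{X_k}) = -2\int_\Sigma p_+ |\sigma_-|^2.
\]
\end{coro}
\begin{proof}
By~\eqref{eq:type},
\[
\langle \sigma_+, ia_X v_X \rangle = p_- \langle \sigma_+(JX), i\sigma_-(X) \rangle = -p_-\langle \sigma_+(X), \sigma_-(X) \rangle.
\]
Hence, for any Killing field $X$, Lemmas~\ref{lemm:second} and~\ref{lemm:Killing} give
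\[
\frac12\delta^2 E_\ep(v_X, a_X) = \int_\Sigma 2p_-\langle \sigma_+(X), \sigma_-(X) \rangle - p_+|\sigma_-(X)|^2.
\]
Sum over the $X_k$ using~\eqref{eq:frame}, and recall that $\langle \sigma_+, \sigma_- \rangle = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses and the conclusion are gauge invariant, so by Proposition~\ref{prop:regularity} we may take $(u, \nabla_A)$ to be smooth.

Assume (H), and suppose that~\eqref{eq:vortex} fails. Then $p_+ > 0$ everywhere by Proposition~\ref{prop:first-order}(b), so stability and Corollary~\ref{coro:trace} force $\sigma_- = 0$. Proposition~\ref{prop:first-order}(a) now shows that $p_-$ is constant and that $p_- u = 0$. Hence $p_- = 0$, and~\eqref{eq:anti-vortex} holds.

It remains to treat (H') with $u \equiv 0$. Reversing the orientation changes the sign of $n$ and exchanges~\eqref{eq:vortex} with~\eqref{eq:anti-vortex}, so we may assume that $n \geq 0$. We have $\sigma_\pm = 0$, and $f$ is constant by~\eqref{eq:YMH}. Thus $f = n/2$, and
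\[
p_+ = \frac12(\ep^{-2} - n)
\]
is a non-negative constant. We must show that it is zero.

To do so we write down a holomorphic section, the familiar monopole harmonic of~\cite{WY}. Take positively oriented geodesic polar coordinates $(r, \phi)$ on the disc $U = \{r < \pi\}$, whose complement in $S^2$ is one point. The function $\rho = \cos^n(r/2)$ is smooth and positive on $U$, and the $1$-form
\[
B = -\ast d\log\rho = \frac n2 (1 - \cos r)\, d\phi
\]
satisfies $dB = \frac n2 \omega = iF_A$. As $U$ is a disc, $L|_U$ has a unitary trivialization in which $\nabla_A = d - iB$. Let $v$ be the section given by $\rho$ in this trivialization. Then
\[
\nabla_A v = d\rho + i\ast d\rho, \quad \text{so} \quad (\nabla_A v)^+ = 0.
\]
Both $v$ and $\nabla_A v$ are bounded, so $v$ extends to a Lipschitz section over $S^2$, and $(v, 0) \in \cH$. By stability and Lemma~\ref{lemm:second},
\[
0 \leq \delta^2 E_\ep(v, 0) = -2p_+ \int_{S^2} \rho^2.
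\]
Therefore $p_+ = 0$, and~\eqref{eq:vortex} holds.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Formula~\eqref{eq:second} also shows that the bound in (H') is sharp. On $S^2$ with $n > \ep^{-2}$, take $u \equiv 0$ and a connection with $f \equiv n/2$. This pair solves~\eqref{eq:YMH} and has $\sigma_+ = 0$ and $p_+ < 0 < p_-$. It is stable by~\eqref{eq:second}, but it solves neither~\eqref{eq:vortex} nor~\eqref{eq:anti-vortex}.
\end{rmk}

\begin{thebibliography}{WY}

\bibitem[Ba]{Ba} M. Badran, \emph{Stable solutions in the abelian Higgs model}, arXiv:2609.11647 (2026).

\bibitem[Bo]{Bo} E. B. Bogomol'nyi, \emph{The stability of classical solutions}, Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem[BL]{BL} J.-P. Bourguignon and H. B. Lawson, Jr., \emph{Stability and isolation phenomena for Yang--Mills fields}, Comm. Math. Phys. \textbf{79} (1981), 189--230.

\bibitem[Br]{Br} S. B. Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

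\bibitem[Ch]{Ch} D. R. Cheng, \emph{Stable solutions to the abelian Yang--Mills--Higgs equations on $S^2$ and $T^2$}, J. Geom. Anal. \textbf{31} (2021). Statement numbers refer to arXiv:2007.10968.

\bibitem[GP]{GP} O. Garc\'ia-Prada, \emph{A direct existence proof for the vortex equations over a compact Riemann surface}, Bull. London Math. Soc. \textbf{26} (1994), 88--96.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem[JT]{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Progress in Physics, vol.~2, Birkh\"auser, Boston, 1980.

\bibitem[Ji]{Ji} X. Jin, \emph{Stable abelian Yang--Mills--Higgs fields on the round three-sphere}, arXiv:2609.24045 (2026).

\bibitem[Ku]{Ku} R. Kuwabara, \emph{On spectra of the Laplacian on vector bundles}, J. Math. Tokushima Univ. \textbf{16} (1982), 1--23.

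\bibitem[NO]{NO} \'A. Nagy and G. Oliveira, \emph{Nonminimal solutions to the Ginzburg--Landau equations on surfaces}, arXiv:2103.05613 (2021).

\bibitem[PS]{PS} A. Pigati and D. Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem[Ta]{Ta} C. H. Taubes, \emph{On the equivalence of the first and second order equations for gauge theories}, Comm. Math. Phys. \textbf{75} (1980), 207--227.

\bibitem[WY]{WY} T. T. Wu and C. N. Yang, \emph{Dirac monopole without strings: monopole harmonics}, Nuclear Phys. B \textbf{107} (1976), 365--380.

\end{thebibliography}

\end{document}
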